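\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cL}{{\mathcal L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The Lagrangian Conley conjecture:\\ linearly many solutions in every period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu proved that a time-periodic Lagrangian system on a closed manifold, strongly convex and of quadratic growth in the velocities, has infinitely many contractible solutions of integer period. We bound their number from below in each single period. On the torus $T^n$, suppose that the Lagrangian has bounded oscillation in the position or is autonomous outside a compact set. Then there are at least $ck$ solutions of period $k$ for every integer $k$, prime or not, with no nondegeneracy assumption. On any closed manifold with torsion-free fundamental group the same bound holds unless the $1$-periodic solutions satisfy an explicit resonance relation. In both cases the number of solutions of period at most $K$ is at least $c'K^2$ for some $K$ in every interval $[t,t^2]$, whereas counting prime periods gives only $K^2/\log K$. For autonomous systems on an arbitrary closed manifold the quadratic bound holds for all large $K$, and it is optimal.
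\end{abstract}

\tableofcontents

\section{Introduction and main results}

The Conley conjecture predicts that Hamiltonian systems on suitable phase spaces have infinitely many periodic orbits. On closed symplectically aspherical manifolds it was established by Salamon and Zehnder \cite{SZ} in the nondegenerate case, and in general by Hingston \cite{Hi} (for tori) and Ginzburg \cite{Gi}. The Lagrangian version is due to Long \cite{Lo} for mechanical systems on tori and to Lu \cite{Lu} on arbitrary closed manifolds. Mazzucchelli \cite{Ma1} extended it to Tonelli Lagrangians, and Hein \cite{He} to nonconvex Hamiltonians that are quadratic at infinity.

These theorems do not say how many solutions a given period carries. On closed symplectic manifolds, mod $p$ equivariant Floer theory has since produced quantitative results for prime periods $p$. They lead to bounds of order $K^2/\log K$ for periods up to $K$; see Shelukhin \cite{Sh1} and, in the presence of a symplectically degenerate maximum, Bai, Shelukhin, Wilkins and Xu \cite{BSWX}. Related methods show that the mean actions of most area-preserving disk maps are dense in an interval \cite{ACPS}. The logarithm comes from the restriction to primes. With one degree of freedom the Poincar\'e--Birkhoff theorem treats all periods and gives quadratic growth \cite{Ne}. The purpose of this paper is to treat all periods with any number of degrees of freedom.

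Let $M$ be a closed connected manifold of dimension $n\ge1$. Let $L:\R\times TM\to\R$ be smooth and satisfy the conditions of \cite{Lu}: in the charts of a finite atlas, with positive constants $\kappa_1,\kappa_2$,
\begin{description}
\item[(L1)] $L(t+1,q,v)=L(t,q,v)$;
\item[(L2)] $\partial_{vv}L\ge\kappa_1 I$;
\item[(L3)] $|\partial_{vv}L|\le\kappa_2$, \ $|\partial_{qv}L|\le\kappa_2(1+|v|)$, \ $|\partial_{qq}L|\le\kappa_2(1+|v|^2)$.
\end{description}
A {\bf solution} always means a solution of
\begin{equation}\label{e:EL}
\frac{d}{dt}\,\partial_vL(t,\gamma,\dot\gamma)=\partial_qL(t,\gamma,\dot\gamma).
\end{equation}

Fix a free homotopy class $\alpha$, the trivial one being denoted by $0$. For $k\in\N$ let $\Lambda_k$ be the Hilbert manifold of $W^{1,2}$-loops $\R/k\Z\to M$ in the iterated class $\alpha^k$. The $k$-periodic solutions in this class are the critical points of the action
$$
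\cL_k:\Lambda_k\to\R,\qquad \cL_k(\gamma)=\int_0^kL(t,\gamma,\dot\gamma)\,dt .
$$
A {\bf minimizer} is a minimum point of $\cL_1$. When counting, we identify solutions that differ by an integer shift of time, and we set
\begin{align*}
F_\alpha(k)&=\#\{\text{$k$-periodic solutions representing }\alpha^k\},\\
N_\alpha(K)&=\#\{\text{solutions of minimal integer period $d\le K$ representing }\alpha^d\}.
\end{align*}
Both numbers may be infinite. Theorem 1.1 of \cite{Lu} says that $N_\alpha$ is unbounded, under a homological condition which holds for $\alpha=0$ on every $M$ and for every $\alpha$ on the torus.

We begin with $T^n=\R^n/\Z^n$, where $\alpha\in\Z^n$, and consider two classes of Lagrangians:
\begin{description}
\item[(A)] $L$ is independent of $t$ outside a compact subset of $TT^n$;
\item[(B)] $\sup_{t,q,v}|L(t,q,v)-L(t,0,v)|<\infty$.
\end{description}

\begin{theorem}\label{th:torus}
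Let $M=T^n$, let $L$ satisfy {\rm(L1)--(L3)} and either {\rm(A)} or {\rm(B)}, and let $\alpha$ be any class. In each of the two cases below there are $C>0$ and $b'>b\ge\min\cL_1$ such that $\cL_1$ has no critical value in $(b,b')$, and
\begin{equation}\label{e:dense}
\text{each closed interval of length $C$ in $(kb,kb')$ contains a critical value of $\cL_k$.}
\end{equation}
\begin{description}
\item[(i)] If the minimizers are isolated critical points of $\cL_1$, then \eqref{e:dense} holds for every $k\in\N$.
\item[(ii)] If some point of $T^n$ is not the initial point of a minimizer, then \eqref{e:dense} holds for every prime power $k$.
\end{description}
\end{theorem}

In case (i) there are at least $k(b'-b)/C-1$ critical values in $(kb,kb')$, and $k\min\cL_1$ is a further one. If (i) does not apply, then $F_\alpha(k)=\infty$ for all $k$. Hence we have:

\begin{corollary}\label{cor:torus}
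Let $M=T^n$, and let $L$ satisfy {\rm(L1)--(L3)} and either {\rm(A)} or {\rm(B)}. For each class $\alpha$ there is $c>0$ such that
$$
F_\alpha(k)\ge ck\qquad\text{for all }k\in\N .
$$
\end{corollary}

\begin{remark}\label{rem:pend}
$1^\circ$ Condition (B) covers all Lagrangians
$$
\tfrac12\langle G(t)v,v\rangle+\langle a(t),v\rangle-V(t,q),
$$
for instance systems of coupled pendula driven by torques of zero mean. Condition (A) allows arbitrary metrics and magnetic terms.

$2^\circ$ The linear bound on the number of critical values is optimal. The free pendulum satisfies the assumption of (i). Its contractible periodic solutions are two equilibria and the librations, whose minimal period increases strictly with the amplitude from some $T_0>0$ to $\infty$. Up to real time shifts it therefore has at most $k/T_0+2$ contractible $k$-periodic solutions, and $O(K^2)$ contractible solutions of integer period at most $K$.

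$3^\circ$ For prime $k$ the solutions given by \eqref{e:dense} have minimal integer period $k$. Thus (ii) produces new periods even when there are infinitely many $1$-periodic solutions, a case in which \cite[Th.~1.1]{Lu} asserts nothing further. The example $L=\frac12|v|^2$ shows that the assumption in (ii) cannot be omitted.
\end{remark}

We next turn to general manifolds and $\alpha=0$. For an isolated contractible $1$-periodic solution $x$, let
$$
\hat m(x)=\lim_{k\to\infty}\frac{m^-(x^k)}{k},\qquad
\chi(x)=\sum_j(-1)^j\dim C_j(\cL_1,x;\Q).
$$
Here $x^k$ is the $k$-th iterate, $m^-$ is the Morse index, and $C_*$ denotes the critical modules. If $x$ is nondegenerate, then $\chi(x)=(-1)^{m^-(x)}$.

\begin{theorem}\label{th:general}
Let $\pi_1(M)$ be torsion-free and let $L$ satisfy {\rm(L1)--(L3)}. Then at least one of the following holds:
\begin{description}
\item[(i)] there is $c>0$ such that $F_0(k)\ge ck$ for all $k\in\N$;
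\item[(ii)] there are finitely many contractible $1$-periodic solutions, and they satisfy
\begin{equation}\label{e:res}
\sum_{\hat m(x)=\rho}\chi(x)=0\qquad\text{for every }\rho>0 .
\end{equation}
\end{description}
\end{theorem}

A single nondegenerate solution whose mean index is positive and is shared by no other solution already violates \eqref{e:res}. The topology of $M$ can also rule it out.

\begin{corollary}\label{cor:asph}
Let $M$ be aspherical, let $L$ satisfy {\rm(L1)--(L3)}, and suppose that the contractible $1$-periodic solutions of mean index zero are nondegenerate. Assume that $\chi(M)<0$, or that $\chi(M)=0$ and $L(-t,q,-v)=L(t,q,v)$. Then $F_0(k)\ge ck$ for some $c>0$ and all $k\in\N$.
\end{corollary}

Since these bounds hold in all periods, summing them loses no logarithm.

\begin{corollary}\label{cor:quad}
In the situation of Corollary~\ref{cor:torus}, Theorem~\ref{th:general}{\rm(i)} or Corollary~\ref{cor:asph}, every interval $[t,t^2]$ with $t\ge1$ contains a number $K$ such that $N_\alpha(K)\ge cK^2/6$. In particular,
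$$
\limsup_{K\to\infty}\frac{N_\alpha(K)}{K^2}>0 .
$$
\end{corollary}

For autonomous systems we obtain the quadratic bound for all large $K$ and on every $M$.

\begin{theorem}\label{th:aut}
Let $L:TM\to\R$ satisfy {\rm(L2)--(L3)} and let $\tau>0$. Either there are infinitely many constant solutions, or there is $c>0$ with the following property. For all large $K$ there are at least $cK^2$ nonconstant contractible solutions with a period in $\{\tau,2\tau,\dots,K\tau\}$, no two of which differ by a real time shift.
\end{theorem}

This is a quantitative form of \cite[Cor.~1.7]{Lu}, optimal by Remark~\ref{rem:pend}. It includes the case $n=1$, which was left open there.

By the Legendre transform \cite[Prop.~A]{Lu}, all these results apply to the fiberwise convex Hamiltonians on $T^*M$ considered in \cite{Lu}. Condition (B) then says that $H(t,q,p)-H(t,0,p)$ is bounded. Two natural statements are not proved here: the linear bound for every $M$ and $L$, and the quadratic bound for all large $K$ in the nonautonomous case. See Section~\ref{s:q}.

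\medskip
Let us describe the method. The shift $\sigma\gamma(t)=\gamma(t+1)$ generates an action of $\Z/k\Z$ on $\Lambda_k$ that preserves $\cL_k$. When $k$ is not a prime power, Smith theory fails for this group \cite{Ol}, but the Lefschetz number of $\sigma$ still equals the Euler characteristic of its fixed set. In Theorem~\ref{th:torus}(i) this shows that no sublevel set of $\cL_k$ with level in $(kb,kb')$ has the homology of $\Lambda_k$.

The main step is Theorem~\ref{th:depth}: on the torus, any such homological discrepancy disappears when the level rises by a constant independent of $k$. New critical values must therefore keep appearing. Theorem~\ref{th:depth} bounds the boundary depth in the sense of Usher \cite{Us}; for a uniform bound of a related kind see \cite{Sh2}. Playing such a bound against the cyclic symmetry is the strategy that Shelukhin \cite{Sh1} used for primes. Our proof of the bound opens the loops with a Lagrange multiplier, which amounts to adding a closed form to $L$ as in Mather's theory \cite{Mat}. It then contracts the resulting paths by moving a few defects along them, in the manner of Bangert and Klingenberg \cite{BK}. In Theorem~\ref{th:general} the Morse index replaces the action.

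Section 2 collects the known results that we use. Section 3 proves Theorem~\ref{th:depth}. Sections 4, 5 and 6 contain the proofs of Theorems~\ref{th:torus}, \ref{th:general} and \ref{th:aut}. Section 7 lists open questions. The Appendix reduces (A) to (B) and proves Corollary~\ref{cor:quad}.

\section{Broken solutions, critical modules and the shift}

\noindent{\bf 2.1. Broken solutions.}
Under (L1)--(L3) the functional $\cL_k$ is $C^1$, is bounded below, and satisfies the Palais--Smale condition \cite{Be,AbSc}. Write
$$
\Lambda_k^a=\{\cL_k<a\},\qquad m_k=\min\cL_k\le km_1 .
$$

\begin{proposition}[{\cite[\S3]{Ma1}, \cite[Ch.~4]{Ma2}}]\label{prop:disc}
There is $r>0$ such that the following holds for given $k\in\N$, $c\in\R$ and all large $N$. Any two points at distance less than $r$ are joined by a unique action minimizing arc on each interval $[i/N,(i+1)/N]$. Let $D_k\subset\Lambda_k$ consist of the loops made of $kN$ such arcs, regarded as an open subset of $M^{kN}$, and let $f_k=\cL_k|_{D_k}$. Then:
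\begin{description}
\item[(i)] $f_k$ is smooth and $\{f_k\le c\}$ is compact;
\item[(ii)] for $a\le c$ the inclusion $\{f_k<a\}\to\Lambda_k^a$ is a homotopy equivalence;
\item[(iii)] up to the level $c$, the functions $f_k$ and $\cL_k$ have the same critical points, with the same Morse indices, the same nullities and, at isolated points, the same critical modules.
\end{description}
\end{proposition}

If $a\le c$ is a regular value, then $\{f_k\le a\}$ is a compact manifold with boundary that has the homotopy type of $\Lambda_k^a$. The shift $\sigma$ acts on $D_k$ by a cyclic permutation of the factors and preserves $f_k$.

Suppose that $M=T^n$, or that $\alpha=0$ and $\pi_1(M)$ is torsion-free. Then a $1$-periodic loop whose $k$-th iterate represents $\alpha^k$ itself represents $\alpha$. Using the same large $N$ for the periods $1$ and $k$, we get
\begin{equation}\label{e:fix}
(D_k)^\sigma=D_1,\qquad f_k|_{D_1}=kf_1 .
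\end{equation}

\medskip\noindent{\bf 2.2. Degrees of critical modules.}
Let $\gamma$ be an isolated contractible critical point of $\cL_k$, with nullity $m^0(\gamma)$ and mean index $\hat m(\gamma)=\lim_l m^-(\gamma^l)/l$. Its critical modules are finite-dimensional and vanish in degrees outside $[m^-(\gamma),m^-(\gamma)+m^0(\gamma)]$. This is the Gromoll--Meyer theory \cite[Ch.~I]{Ch} applied to $f_k$. The iteration inequalities of Liu and Long (see \cite[Th.~3.1]{Lu}) place this interval inside $[\hat m(\gamma)-n,\hat m(\gamma)+n]$. Thus
\begin{equation}\label{e:supp}
C_j(\cL_k,\gamma;\Q)\ne0\quad\Longrightarrow\quad|j-\hat m(\gamma)|\le n .
\end{equation}
For a $1$-periodic solution $x$ we have $\hat m(x^k)=k\hat m(x)$.

\medskip\noindent{\bf 2.3. Periodic maps.}

\begin{lemma}\label{lem:per}
Let $\sigma$ be a diffeomorphism of a compact manifold with boundary $W$, with $\sigma^k={\rm id}$.
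\begin{description}
\item[(i)] $\sum_j(-1)^j\,{\rm tr}\big(\sigma\,|\,H_j(W;\Q)\big)=\chi(W^\sigma)$.
\item[(ii)] Let $k$ be a power of a prime $\ell$, and let $\beta:W\to T^n$ satisfy $\beta\circ\sigma=\beta$. If $\beta$ induces an isomorphism in $\Z_\ell$-homology, then so does $\beta|_{W^\sigma}$.
\end{description}
\end{lemma}

Both facts are classical. After an equivariant triangulation, (i) is the Hopf trace formula, and (ii) is the Smith inequality for the mapping cylinder of $\beta$ relative to $W$. See \cite[Ch.~III]{Br}.

\section{Relative homology of sublevel sets on the torus}

In this section $M=T^n$, and $L$ satisfies (L1)--(L3) in the standard coordinates together with (B). Let $B$ be the supremum in (B). Homology has coefficients in an arbitrary field.

\begin{theorem}\label{th:depth}
There is a constant $C$, depending only on $n,\kappa_1,\kappa_2$ and $B$, such that for every $k\in\N$ and every $a>m_k$ the homomorphism
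$$
H_*(\Lambda_k,\Lambda_k^a)\longrightarrow H_*(\Lambda_k,\Lambda_k^{a+C})
$$
induced by inclusion is zero.
\end{theorem}

\noindent{\bf 3.1. Opening the loops.}
Fix $k$ and let $P=W^{1,2}([0,k],T^n)$. The action $\cL_k$ is defined and continuous on $P$. For $\gamma\in P$ with lift $\tilde\gamma$ to $\R^n$, and for $p\in\R^n$, put
$$
h(\gamma)=\tilde\gamma(k)-\tilde\gamma(0)-k\alpha,\qquad
G(\gamma,p)=\cL_k(\gamma)-p\cdot h(\gamma).
$$
Thus $\Lambda_k=h^{-1}(0)$. Let $\Omega^a=\{G<a\}\subset P\times\R^n$.

\begin{lemma}\label{lem:dual}
There are isomorphisms $H_j(\Lambda_k,\Lambda_k^a)\cong H_{j+n}(P\times\R^n,\Omega^a)$ that commute with the homomorphisms induced by increasing $a$.
\end{lemma}

\begin{proof}
The projection of $\Omega^a$ to $P$ is the open set $O^a=\{h\ne0\}\cup\{\cL_k<a\}$. The fibers of $\Omega^a\to O^a$ are convex, and near each point there is a section with constant $p$. A partition of unity gives a global section, and the linear homotopy in the fibers retracts $\Omega^a$ onto it. Hence the projection induces $H_*(P\times\R^n,\Omega^a)\cong H_*(P,O^a)$.

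The map $\gamma\mapsto\big(\gamma(t)-\frac tk h(\gamma),\,h(\gamma)\big)$ is a homeomorphism $P\to\Lambda_k\times\R^n$. It sends $O^a$ to $\big(\Lambda_k\times(\R^n\setminus0)\big)\cup\big(\Lambda_k^a\times\R^n\big)$. Therefore
$$
(P,O^a)\cong(\Lambda_k,\Lambda_k^a)\times(\R^n,\R^n\setminus0),
$$
and the K\"unneth formula completes the proof. All maps used are independent of $a$.
\end{proof}

\noindent{\bf 3.2. A contraction for a fixed multiplier.}
Let $v_p(t)$ be the unique minimum point of $v\mapsto L(t,0,v)-p\cdot v$, and let $\mu_p(t)$ be the minimum value. By (L2), (L3) and (B), the Lagrangian $L_p=L-p\cdot v-\mu_p(t)$ satisfies
\begin{equation}\label{e:Lp}
\frac{\kappa_1}2|v-v_p(t)|^2-B\ \le\ L_p(t,q,v)\ \le\ \frac{\kappa_2}2|v-v_p(t)|^2+B .
\end{equation}
The constants here do not depend on $p$; this is the only use of (B).

Write $S_p(\gamma;I)=\int_IL_p(t,\gamma,\dot\gamma)\,dt$. The difference $G(\gamma,p)-S_p(\gamma;[0,k])$ depends only on $p$. So $u(p)=\inf_{\gamma\in P}G(\gamma,p)$ is finite. It is also concave, hence continuous, and restricting the infimum to $\Lambda_k$ gives
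\begin{equation}\label{e:u}
u(p)\le m_k .
\end{equation}
Define the {\bf excess}
$$
e(\gamma,p)=G(\gamma,p)-u(p)=S_p(\gamma;[0,k])-\inf_PS_p(\,\cdot\,;[0,k]).
$$
It is a continuous nonnegative function on $P\times\R^n$.

On a time interval of length one, any two points of $T^n$ are joined by a path with velocity $v_p(t)+w$, where $w$ is constant and $|w|\le\sqrt n$. We call such a path a connection. By \eqref{e:Lp} its $S_p$-action is at most $C_1=n\kappa_2/2+B$. Put $C_2=C_1+B+1$.

\begin{lemma}\label{lem:near}
Suppose that $e(\zeta,p)\le1$.
\begin{description}
\item[(i)] $\int_I|\dot\zeta-v_p|^2dt\le2C_2/\kappa_1$ for every interval $I\subset[0,k]$ of length at most one.
\item[(ii)] $S_p(\zeta;[t,k])\le S_p(\gamma;[t,k])+C_2$ for all $\gamma\in P$ and $t\in[0,k]$.
\end{description}
\end{lemma}

\begin{proof}
(i) We may assume that $I$ has length one. Replacing $\zeta|_I$ by a connection lowers the action by at most $1$, so $S_p(\zeta;I)\le C_1+1$. Now apply the left inequality in \eqref{e:Lp}.

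(ii) Let $I=[t-1,t]\cap[0,k]$. If $t\ge1$, compare $\zeta$ with the path that follows $\zeta$ on $[0,t-1]$, a connection on $I$, and $\gamma$ on $[t,k]$. If $t<1$, use instead the path that has velocity $v_p$ on $I$ and equals $\gamma$ on $[t,k]$. In both cases
$$
S_p(\zeta;I)+S_p(\zeta;[t,k])\le C_1+S_p(\gamma;[t,k])+1 .
$$
Since $S_p(\zeta;I)\ge-B$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:contr}
There is $C_3$, depending only on $n,\kappa_1,\kappa_2,B$, with the following property. For each $\zeta\in P$ there is a homotopy $\Phi^\zeta_s:P\to P$, $s\in[0,1]$, with $\Phi_0^\zeta={\rm id}$, such that
$$
e(\Phi_s^\zeta\gamma,p)\le e(\gamma,p)+C_3\qquad\text{and}\qquad e(\Phi_1^\zeta\gamma,p)\le C_3
$$
for all $\gamma$ and $s$, and for every $p$ with $e(\zeta,p)\le1$.
\end{lemma}

\begin{proof}
We replace a longer and longer final segment of $\gamma$ by $\zeta$, correcting the mismatch continuously.

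Let $\theta(\tau)=\min\{1,\max\{0,\tau\}\}$. For $y\in[0,1]$ put $z=k-(k+1)y$ and
$$
\psi_y(\tau)=\theta(\tau-z)+\big(y-\theta(-z)\big)\big(1-\theta(\tau)\big),\qquad\tau\in[0,k].
$$
Then $\psi_0\equiv0$ and $\psi_1\equiv1$. So the rule $\psi_{y+1}=\psi_y+1$ extends this family to a continuous map $\R\to W^{1,2}([0,k],\R)$. For $y\in\R^n$ set $\psi_y=(\psi_{y_1},\dots,\psi_{y_n})$. We have
$$
\psi_y(0)=y,\qquad|\dot\psi_y|^2\le4n,\qquad\psi_{y+m}=\psi_y+m\quad(m\in\Z^n).
$$
Moreover, $\psi_y$ is locally constant with values in $\Z^n$ outside a set $Z_y$ that is a union of $n+1$ intervals of length one. These are $[0,1]$ and one interval $[z,z+1]$ for each coordinate.

For $\gamma\in P$ and $t\in[0,k]$ let $y=\tilde\gamma(t)-\tilde\zeta(t)$, and let $\gamma_t\in P$ be the projection of
$$
\tilde\gamma_t(\tau)=\begin{cases}\tilde\gamma(\tau),&0\le\tau\le t,\\ \tilde\zeta(\tau)+\psi_y(\tau-t),&t\le\tau\le k.\end{cases}
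$$
It does not depend on the lifts. It depends continuously on $(\gamma,t)$, because translation and truncation are continuous in $L^2$. Also $\gamma_k=\gamma$.

On $[t,k]\setminus(t+Z_y)$ the paths $\gamma_t$ and $\zeta$ agree in $T^n$, together with their velocities. On the rest of $[t,k]$, \eqref{e:Lp} gives
$$
L_p(\tau,\gamma_t,\dot\gamma_t)-L_p(\tau,\zeta,\dot\zeta)\le\kappa_2|\dot\zeta-v_p|^2+4n\kappa_2+2B .
$$
By Lemma~\ref{lem:near}(i) it follows that
$$
S_p(\gamma_t;[t,k])\le S_p(\zeta;[t,k])+C',\qquad
C'=(n+1)\Big(\frac{2\kappa_2C_2}{\kappa_1}+4n\kappa_2+2B\Big).
$$
Lemma~\ref{lem:near}(ii) now gives $e(\gamma_t,p)\le e(\gamma,p)+C_2+C'$. For $t=0$ we get $e(\gamma_0,p)\le1+C'$. Take $\Phi_s^\zeta\gamma=\gamma_{(1-s)k}$ and $C_3=C_2+C'$.
\end{proof}

\noindent{\bf 3.3. Proof of Theorem~\ref{th:depth}.}
The open sets $U_\zeta=\{p\mid e(\zeta,p)<1\}$, $\zeta\in P$, cover $\R^n$. Choose a locally finite triangulation of $\R^n$ such that the open star of each vertex $w$ lies in some $U_{\zeta(w)}$. After a barycentric subdivision we may color the vertices by $0,\dots,n$ so that adjacent vertices have different colors. Vertices of the same color then have disjoint open stars.

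Let $\lambda_w:\R^n\to[0,1]$ be the barycentric coordinate of $w$, and put $\nu_w=\min\{1,(n+1)\lambda_w\}$. For every $p$ there is a vertex $w$ with $\nu_w(p)=1$.

For each color $j$ define a homotopy of $P\times\R^n$ by
$$
\Psi^j_s(\gamma,p)=\big(\Phi^{\zeta(w)}_{s\nu_w(p)}\gamma,\ p\big)
$$
if $p$ lies in the open star of a vertex $w$ of color $j$, and by $\Psi_s^j(\gamma,p)=(\gamma,p)$ otherwise. It is continuous, since the stars are locally finite and $\nu_w$ vanishes on the boundary of the star of $w$.

Run $\Psi^0,\dots,\Psi^n$ one after another, and let $C=(n+1)C_3$. By Lemma~\ref{lem:contr} each stage raises the excess by at most $C_3$. As $p$ does not move, $\Omega^a$ stays inside $\Omega^{a+C}$ throughout.

For each $p$, one of the stages is carried out in full and ends with excess at most $C_3$. Hence the final excess is at most $C$ everywhere. By \eqref{e:u} the final map takes all of $P\times\R^n$ into $\{G\le m_k+C\}\subset\Omega^{a+C}$.

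So the inclusion $(P\times\R^n,\Omega^a)\to(P\times\R^n,\Omega^{a+C})$ is homotopic, as a map of pairs, to a map into $\Omega^{a+C}$. It therefore vanishes in homology, and Lemma~\ref{lem:dual} gives the theorem. \qed

\section{Proof of Theorem~\ref{th:torus}}

We shall choose $(b,b')\subset(m_1,m_1+1)$. If $L$ satisfies (A), Lemma~\ref{lem:mod} provides a Lagrangian satisfying (B) that has the same periodic solutions of mean action at most $m_1+1$, with the same actions. The assumptions and the conclusion of the theorem involve only these solutions. So we may assume (B), and we take $C$ from Theorem~\ref{th:depth}.

\medskip\noindent{\bf 4.1. Consequences of a gap.}
Let $(b,b')$ be an interval free of critical values of $\cL_1$, with $b\ge m_1$. Suppose that $[a,a+C]\subset(kb,kb')$ contains no critical value of $\cL_k$.

Then $\Lambda_k^a\to\Lambda_k^{a+C}$ is a homotopy equivalence, and $a>km_1\ge m_k$. The homomorphism in Theorem~\ref{th:depth} is thus both zero and an isomorphism. Consequently
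\begin{equation}\label{e:acyc}
H_*(\Lambda_k,\Lambda_k^a)=0\quad\text{over every field.}
\end{equation}

Consider the mean position
$$
\beta_k:\Lambda_k\to T^n,\qquad\beta_k(\gamma)=\frac1k\int_0^k\big(\tilde\gamma(t)-t\alpha\big)\,dt\mod\Z^n .
$$
It is the projection in a splitting of $\Lambda_k$ as the product of $T^n$ and a Hilbert space, so it is a homotopy equivalence. It satisfies $\beta_k\circ\sigma=\beta_k$ and $\beta_k(x^k)=\beta_1(x)$.

Let $W=\{f_k\le a\}$ be as in Proposition~\ref{prop:disc}. By \eqref{e:acyc} and \eqref{e:fix},
\begin{equation}\label{e:W}
(\beta_k)_*:H_*(W)\xrightarrow{\ \cong\ }H_*(T^n),\qquad W^\sigma=\{f_1\le a/k\}\simeq\Lambda_1^{a/k}.
\end{equation}

\medskip\noindent{\bf 4.2. Proof of (i).}
By the Palais--Smale condition there are finitely many minimizers, and $m_1$ is an isolated critical value. Take $b=m_1$, and $b'\le m_1+1$ so that $(b,b')$ contains no critical value of $\cL_1$.

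Suppose that \eqref{e:dense} fails for some $k$. By \eqref{e:W} the shift acts trivially on $H_*(W;\Q)$, so Lemma~\ref{lem:per}(i) gives
$$
\chi(W^\sigma)=\chi(T^n)=0 .
$$
On the other hand, the only critical points of $f_1$ in $W^\sigma$ are the minimizers, and they are isolated minima. Hence $\chi(W^\sigma)$ is the number of minimizers, which is positive. This is a contradiction.

\medskip\noindent{\bf 4.3. Proof of (ii).}
Suppose that no minimizer starts at $q_0$. The infimum $m'$ of $\cL_1$ over the loops with $\gamma(0)=q_0$ is attained, so $m'>m_1$. By Sard's theorem for $f_1$, the critical values of $\cL_1$ form a closed set of measure zero. Choose $(b,b')\subset(m_1,\min\{m',m_1+1\})$ disjoint from this set.

Suppose that \eqref{e:dense} fails for a power $k$ of a prime $\ell$. By \eqref{e:W} and Lemma~\ref{lem:per}(ii), the inclusion $\Lambda_1^{a/k}\to\Lambda_1$ is an isomorphism in $\Z_\ell$-homology. Evaluation at $t=0$ is a homotopy equivalence $\Lambda_1\to T^n$, and it maps $\Lambda_1^{a/k}$ into $T^n\setminus\{q_0\}$. This is impossible, because $H_n(T^n\setminus\{q_0\};\Z_\ell)=0$. \qed

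\section{Proof of Theorem~\ref{th:general}}

Here $\alpha=0$ and homology has rational coefficients.

\medskip\noindent{\bf 5.1. Proof of the theorem.}
If there are infinitely many contractible $1$-periodic solutions, then (i) is trivial. Assume that there are finitely many and that \eqref{e:res} fails. Let $\rho>0$ be the largest value for which it fails. Then
\begin{equation}\label{e:top}
\sum_{\hat m(x)\ge\rho}\chi(x)\ne0 .
\end{equation}
Choose $\rho'\in[0,\rho)$ so that no $\hat m(x)$ lies in $(\rho',\rho)$, and put $j_0=n+\max_x\hat m(x)$. By \eqref{e:supp} and the Morse relations,
\begin{equation}\label{e:morse}
H_i(\Lambda_1)=0\ \text{ for }i>j_0,\qquad\sum_i(-1)^i\dim H_i(\Lambda_1)=\sum_x\chi(x).
\end{equation}

Fix $k$. We may assume that $F_0(k)<\infty$.

\begin{lemma}\label{lem:nogap}
For every integer $j$ with $k\rho'+j_0<j<k\rho-n$ there is a critical point $\gamma$ of $\cL_k$ with $C_j(\cL_k,\gamma)\ne0$.
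\end{lemma}

\begin{proof}
Let $W=\{f_k\le c\}$, where $c$ exceeds all critical values of $\cL_k$. Then $W\to\Lambda_k$ is a homotopy equivalence. On $\Lambda_k$ the shift is homotopic to the identity through real time shifts, and $\Lambda_k$ is homeomorphic to $\Lambda_1$. So $\sigma$ acts trivially on $H_*(W)\cong H_*(\Lambda_1)$.

Add to $f_k$ a $C^1$-small $\sigma$-invariant function that is supported near the critical points and is constant in a neighborhood of each of them. We obtain an invariant function $f$ with the same critical points and critical modules, and we can arrange that different $\sigma$-orbits of critical points lie on different levels. Choose regular sublevel sets
$$
\emptyset=W_0\subset W_1\subset\dots\subset W_r=W
$$
of $f$ such that each $W_l\setminus W_{l-1}$ contains exactly one critical orbit. Then $H_*(W_l,W_{l-1})$ is the direct sum of the critical modules of the points of this orbit, and $\sigma$ permutes the summands cyclically.

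If the orbit has more than one point, the trace of $\sigma$ vanishes in each degree. Otherwise the orbit is a single iterate $x^k$, by \eqref{e:fix}. Since $f$ is invariant, the critical points of $f|_{W^\sigma}$ are critical points of $f$. So $x$ is the only one in $W_l^\sigma\setminus W_{l-1}^\sigma$, and near it $f|_{W^\sigma}=kf_1+{\rm const}$. Lemma~\ref{lem:per}(i) gives
\begin{equation}\label{e:loc}
\sum_i(-1)^i\,{\rm tr}\big(\sigma\,|\,H_i(W_l,W_{l-1})\big)=\chi(W_l^\sigma)-\chi(W_{l-1}^\sigma)=\chi(x).
\end{equation}

Suppose now that all critical modules vanish in degree $j$. Then the sequences
$$
0\to H_{j-1}(W_{l-1})\to H_{j-1}(W_l)\to H_{j-1}(W_l,W_{l-1})\to\dots\to H_0(W_l,W_{l-1})\to0
$$
are exact and $\sigma$-equivariant. Taking alternating traces and summing over $l$, we find
$$
\sum_{i<j}(-1)^i\dim H_i(\Lambda_1)=\sum_x\sum_{i<j}(-1)^i\,{\rm tr}\big(\sigma\,|\,C_i(f,x^k)\big).
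$$
As $j>j_0$, the left side equals $\sum_x\chi(x)$ by \eqref{e:morse}. By \eqref{e:supp}, the modules $C_*(f,x^k)$ lie in degrees below $j$ if $\hat m(x)\le\rho'$, and in degrees above $j$ if $\hat m(x)\ge\rho$. By \eqref{e:loc} the right side is therefore $\sum_{\hat m(x)<\rho}\chi(x)$. This contradicts \eqref{e:top}.
\end{proof}

By \eqref{e:supp}, one solution together with its integer shifts accounts for at most $2n+1$ values of $j$. Hence
$$
F_0(k)\ \ge\ \frac{k(\rho-\rho')-j_0-n-1}{2n+1}.
$$
Since also $F_0(k)\ge1$, alternative (i) follows. \qed

\medskip\noindent{\bf 5.2. Proof of Corollary~\ref{cor:asph}.}
As $M$ is closed and aspherical, $\pi_1(M)$ is torsion-free and $\Lambda_1\simeq M$. Suppose that alternative (ii) of Theorem~\ref{th:general} holds. Then \eqref{e:morse} gives $\chi(M)=\sum_{\hat m(x)=0}\chi(x)$.

A solution with $\hat m(x)=0$ has Morse index zero. Indeed, suppose that the second variation is negative on a $1$-periodic vector field along $x$. Repeat this field $r$ times and cut it off in the first and the last period. For large $r$ this gives a negative field supported in $[0,r]$, and its disjoint translates show that $\hat m(x)\ge1/r$.

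By nondegeneracy, $\chi(M)$ is therefore the number of solutions with $\hat m(x)=0$. This is impossible if $\chi(M)<0$.

If $L$ is reversible, this number is positive. To see this, let $\mu$ be the least action of a path $[0,\frac12]\to M$ with free ends. By periodicity and reversibility, $\mu$ is also the least action on each interval $[\frac i2,\frac{i+1}2]$, so $\cL_k\ge2k\mu$. A minimizing path extends to an even $1$-periodic loop $x$, which is contractible and has action $2\mu$. Hence $x^k$ minimizes $\cL_k$ for every $k$, and $\hat m(x)=0$. So $\chi(M)=0$ is impossible as well. \qed

\section{Proof of Theorem~\ref{th:aut}}

The constant solutions are the critical points of $V(q)=L(q,0)$. Assume that there are finitely many. On the space $\Lambda_1$ of contractible loops consider
$$
{\mathcal S}_T(x)=\int_0^1L(x,\dot x/T)\,ds,\qquad T>0 .
$$
Its critical points correspond to the contractible $T$-periodic solutions, and its value is their mean action.

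Let $\omega\in H_n(\Lambda_1;\Z_2)$ be the class of the constant loops. Evaluation at $s=0$ sends it to the fundamental class of $M$, so $\omega\ne0$. The minimax value $c(T)$ of ${\mathcal S}_T$ over $\omega$ is a critical value, and $c(T)\le\max V$. By (L2)--(L3) we have $|\partial_T{\mathcal S}_T|\le A({\mathcal S}_T+A)/T$ for some constant $A$, so $c$ is continuous.

\medskip\noindent{\it Step 1: $c(T)\to\max V$ as $T\to0$.}
Every cycle representing $\omega$ contains a loop $x$ through a maximum point of $V$. Let $l$ be its length. For the one-form $\vartheta=\partial_vL(\cdot,0)$ and some $\kappa>0$ we have $L\ge V+\vartheta(v)+\kappa|v|^2$. After enlarging $A$, we also have $|\int_x\vartheta|\le Al^2$; this follows from Stokes' theorem for short loops and is trivial for long ones. For small $T$ we obtain
$$
{\mathcal S}_T(x)\ge\max V-Al-\frac{Al^2}T+\frac{\kappa l^2}{T^2}\ge\max V-\frac{A^2T^2}{2\kappa}.
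$$

\noindent{\it Step 2: $c(T)<\max V$ for large $T$.}
The set $Z$ of maximum points of $V$ is finite. Choose an isotopy $g_s$ of $M$ with $g_0={\rm id}$ and $g_1(Z)\cap Z=\emptyset$. To $q\in M$ assign the $T$-periodic loop that rests at $q$ for time $T/2-1$, follows $g_s(q)$ for unit time, rests at $g_1(q)$ for time $T/2-1$, and returns the same way. This family represents $\omega$. As $T\to\infty$ its mean action converges uniformly to $\frac12\big(V(q)+V(g_1q)\big)$, which is everywhere less than $\max V$.

\medskip\noindent{\it Step 3: an interval of periods.}
The function $c$ is continuous and nonconstant. So there is a compact interval $J\subset(0,\infty)$ of positive length such that $c(J)$ contains no critical value of $V$. For each $T\in J$ pick a contractible $T$-periodic solution $\gamma_T$ of mean action $c(T)$. It is nonconstant.

The bound on the mean action bounds the speed of $\gamma_T$ at some time, and hence at all times by conservation of energy. Suppose that the minimal periods of a sequence $\gamma_{T_i}$ tend to zero. Then a subsequence converges in $C^1$ to a constant solution, and $c(T_i)$ converges to a critical value of $V$. This contradicts the choice of $J$.

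Thus the minimal periods are bounded below, and there is $r\in\N$ such that each $T\in J$ is at most $r$ times the minimal period of $\gamma_T$. Consequently a given solution, up to real time shifts, equals $\gamma_T$ for at most $r$ values of $T$.

\medskip\noindent{\it Step 4: counting.}
If $T=k\tau/j\in J$ with $j,k\in\N$, then $\gamma_T$ is a contractible $k\tau$-periodic solution. Coprime pairs have positive density in every sector of the plane. So for large $K$ there are at least $c'K^2$ different such values $T$ with $k\le K$. They give at least $c'K^2/r$ solutions that are distinct up to real time shifts. \qed

\section{Questions and remarks}\label{s:q}

\begin{question}
Does $F_0(k)\ge ck$ hold for all $k$, on every closed manifold and for every $L$ satisfying (L1)--(L3)?
\end{question}

The proof of Theorem~\ref{th:depth} uses two special features. On the torus the closing condition is linear, and under (B) the estimate \eqref{e:Lp} is uniform in the multiplier. We do not know whether a uniform bound holds even for a nonflat metric on $T^n$ with a time-periodic potential.

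Theorem~\ref{th:general} does restrict the possible counterexamples, and it can be applied with any integer $d$ as the basic period. The proof of Corollary~\ref{cor:quad} needs the linear bound only for the multiples of one $d$, at the price of a smaller constant and of taking $t$ large. So if $\pi_1(M)$ is torsion-free and $N_0(K)=o(K^2)$, then the relation \eqref{e:res} must hold for the $d$-periodic solutions, for every $d$.

\begin{question}
Is $N_0(K)\ge cK^2$ for all large $K$? If there are finitely many contractible $1$-periodic solutions, is every large integer a minimal period?
\end{question}

For composite $k$ the solutions found here may be iterates of solutions of smaller period. A very large number of solutions in a few small periods could then account for our bound on $F_0(k)$ over a long range of $k$. This is why Corollary~\ref{cor:quad} gives one good value of $K$ in each interval $[t,t^2]$ rather than all large $K$.

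\section{Appendix}

\noindent{\bf A.1. Reduction of (A) to (B).}
We use the modification of Abbondandolo and Figalli \cite{AbF}.

\begin{lemma}\label{lem:mod}
Let $M=T^n$, let $L$ satisfy {\rm(L1)--(L3)} and {\rm(A)}, and let $a\in\R$. There is a smooth $L'$ satisfying {\rm(L1)--(L3)} and {\rm(B)} such that $L$ and $L'$ have the same periodic solutions of mean action at most $a$, with the same actions.
\end{lemma}

\begin{proof}
Choose $R_0$ such that $L$ is independent of $t$ and greater than $a$ on $\{|v|\ge R_0\}$. By (L2) the energy $E=\partial_vL\cdot v-L$ increases along rays and tends to infinity uniformly. Choose $e_0>\max_{|v|\le R_0}E$, and then $R>R_0$ with $E>e_0$ on $\{|v|\ge R\}$.

Let $\lambda$ exceed both $a$ and $\max_{|v|\le2R}L$. Let $\varphi$ be smooth and nondecreasing, with $\varphi(s)=s$ for $s\le\lambda$ and $\varphi$ constant for large $s$. Let $g$ be smooth, convex and nondecreasing, with $g(s)=0$ for $s\le R^2$ and $g(s)=s-2R^2$ for $s\ge4R^2$. Put
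$$
L'=\varphi\circ L+\mu\,g(|v|^2).
$$
On $\{|v|\le2R\}$ this is $L$ plus a convex function. Elsewhere $\varphi\circ L$ has bounded second derivatives, so $L'$ satisfies (L2) for large $\mu$. Outside a compact set $L'=\mu|v|^2+{\rm const}$, so (L3) and (B) hold.

We have $L'=L$ on $\{|v|\le R\}$. On $\{|v|\ge R_0\}$ the function $L'$ is independent of $t$ and greater than $a$. Its energy increases along rays, and so exceeds $e_0$ on $\{|v|\ge R\}$.

For either Lagrangian, the region where the energy exceeds $e_0$ lies in $\{|v|>R_0\}$, and there the energy is conserved. A solution that reaches speed $R$ thus stays in this region forever, and its mean action exceeds $a$. All other solutions remain in the set where $L=L'$.
\end{proof}

\noindent{\bf A.2. Proof of Corollary~\ref{cor:quad}.}
Put $X=t^2$ and write $N=N_\alpha$. We may assume that $N(X)<\infty$. Let $P(d)$ be the number of solutions of minimal integer period $d$ representing $\alpha^d$. In the situations considered, $F_\alpha(k)=\sum_{d|k}P(d)$. Summing over $k\le X$ gives
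$$
\frac c2\lfloor X\rfloor X\le\sum_{k\le X}F_\alpha(k)\le\lfloor X\rfloor\sum_{d\le X}\frac{P(d)}d .
$$
Let $\varepsilon$ be the maximum of $N(s)/s^2$ on $[t,X]$. Summation by parts yields
$$
\frac c2X\le\sum_{d\le X}\frac{P(d)}d=\frac{N(X)}X+\int_1^X\frac{N(s)}{s^2}\,ds\le\varepsilon X+N(t)+\varepsilon X\le3\varepsilon X .
$$
Hence $\varepsilon\ge c/6$. \qed

\end{document}
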